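\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\WW}{\mathbb W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
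\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ho}{\widehat{\otimes}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\BGG}{{\rm BGG}}
\newcommand{\rH}{{\rm H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hc}{hc}

\begin{document}

\title{The de Rham cohomology of Banach de Rham sheaves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The BGG-decomposition goes back to Bernstein, Gelfand and Gelfand \cite{BGG}. They found that the Koszul complex of an irreducible, finite dimensional representation of a semi-simple Lie algebra $\fg$ loses no cohomology when it is replaced by one generalized eigenspace of the centre $Z(\fg)$ of $U(\fg)$. Faltings \cite{F} and Faltings--Chai \cite{FC} carried this over to Shimura varieties, where it replaces a de Rham complex by a much smaller complex of sheaves of automorphic forms. See \cite{LP} for the PEL case, \cite{O} for versions modulo $p$, and \cite{J} for infinite level.

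When the weight is $p$-adic, the vector bundle with connection becomes a sheaf $\WW$ of Banach modules, defined near the ordinary locus \cite{AI}. Its sections are the nearly overconvergent forms, of possibly infinite degree. Andreatta, Baracchini and Iovita \cite{ABI} raise the problem of computing its de Rham cohomology. They obtain a BGG-decomposition for the sub-sheaf $\WW^{\rm alg}$ of sections of finite degree, over the fraction field of the ring of weights, under axioms which they verify in $p$-adic weight for modular curves. However, the $p$-adic powers of the Gauss--Manin connection, for which $\WW$ was introduced, produce sections of infinite degree.

The descriptions of this cohomology that we know of bound either the degree or the slope of $U_p$. For finite degree see \cite{Ur}, \cite{Li}, \cite{ABI}. For finite slope see \cite{AI} and \cite{GPR} for modular curves and \cite{Kz} for Hilbert varieties; related constructions for ${\rm GSp}_4$ are made in \cite{GR}.

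\medskip

In this article we compute the cohomology with no restriction on the degree or on the slope. The answer is not the BGG-complex. It is the BGG-complex with $U_p$ inverted.

The reason can be seen on modular curves. On $q$-expansions, a section of $\WW_k$ is a series $\sum a_nY^n$, and
$$
\nabla(aY^n)=\theta(a)Y^n+(k-n)aY^{n+1},\qquad \theta=q\frac{d}{dq}.
$$
Put $(k)_n=k(k-1)\cdots(k-n+1)$. Formally, $\sum a_nY^n$ is cohomologous to the form $\sum(-1)^n\theta^n(a_n)/(k)_n$ of degree $0$; this is the BGG-decomposition. Just as formally, every form $a$ of degree $0$ has the primitive $\sum(-1)^n(k)_n\theta^{-n-1}(a)Y^n$. The first series converges on the part of the spectrum of $\theta$ close to $0$, and the second on the rest. A high power of $U_p$ keeps the first part and kills the second.

\medskip

We now state the results. Let $X$ be the ordinary locus, of dimension $d$, in either a PEL Shimura variety of type A or C at a good prime $p$, or a smooth toroidal compactification of a Siegel variety of any genus $g$. For a $p$-adic weight $\sigma$ we have the sheaf $\WW_\sigma$ of nearly overconvergent forms, taken as in \cite{GPR} in the limit over all radii, and the sub-sheaf $\fw^\sigma$ of overconvergent forms. The de Rham complex of $\WW_\sigma$ ends with $\WW_{\sigma'}$, where $\sigma'$ is $\sigma$ shifted by the canonical weight. Cutting its part of finite degree by $Z(\fg)$ gives the complex $\BGG_\sigma^\bullet$. We write $N[U_p^{-1}]$ for the colimit of a module $N$ along $U_p$.

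\begin{theorem}\label{thm:A}
For every weight $\sigma$, and every affinoid family of weights, $U_p$ is bijective on $\rH^i_\dR(X,\WW_\sigma)$ for all $i$.
\end{theorem}

To $\sigma$ we attach finitely many $p$-adic numbers, its \emph{exponents}. For the Siegel weight $(k_1,\dots,k_g)$ they are the sums $\sum_{i\in I}(k_i+g+1-i)$ with $I\subset\{1,\dots,g\}$. We call a number $a$ \emph{Diophantine} if there is $C>1$ with $|n-a|\ge C^{-n}$ for all positive integers $n\ne a$. Algebraic numbers, numbers outside $\Z_p$, and almost all elements of $\Z_p$ are Diophantine. In particular the next theorem applies to all classical weights.

\begin{theorem}\label{thm:B}
If the exponents of $\sigma$ are Diophantine, the inclusion of $\BGG^\bullet_\sigma$ in the de Rham complex induces isomorphisms
$$
\mathbb H^i\bigl(X,\BGG_\sigma^\bullet\bigr)[U_p^{-1}]\ \cong\ \rH^i_\dR\bigl(X,\WW_\sigma\bigr),\qquad i\ge0.
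$$
\end{theorem}

For generic weights (Definition \ref{def:exp}) the BGG-complex has only one term.

\begin{corollary}\label{cor:C}
Let $\sigma$ be a generic weight with Diophantine exponents. Then $\rH^i_\dR(X,\WW_\sigma)=0$ for $i<d$, and there is an exact sequence
$$
0\to\bigcup_{e\ge1}\Ker U_p^e\to\rH^0(X,\fw^{\sigma'})\to\rH^d_\dR(X,\WW_\sigma)\to0 .
$$
The same holds for an affinoid family on which no non-trivial exponent takes a value in $\Z_p$.
\end{corollary}

So every nearly overconvergent form of weight $\sigma'$, whatever its degree and slope, is cohomologous to an overconvergent form. This overconvergent projection is unique exactly up to forms killed by a power of $U_p$. For modular curves we can also decide what happens at the remaining weights.

\begin{theorem}\label{thm:D}
Let $\kappa$ be a $p$-adic weight for a modular curve, with derivative $k\notin\Z_{\ge0}$.

a) An overconvergent form of weight $\kappa+2$ has a nearly overconvergent primitive if and only if it is killed by a power of $U_p$. In particular the BGG-complex is not quasi-isomorphic to the de Rham complex through the natural map.

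b) Every nearly overconvergent form of weight $\kappa+2$ is cohomologous to an overconvergent one if and only if $k+1$ is Diophantine.
\end{theorem}

Part a) shows that the $p$-depletion required in \cite{AI} and \cite{GPR} to define $\nabla^{-1}$ is essentially necessary.

\medskip

Let us explain the proof of Theorem \ref{thm:B}. In higher rank there is no manageable analogue of the two series above. We use instead a sequence $z_n\in Z(\fg)$, polynomial in $n$, with two properties: $z_n$ lowers the degree of the forms of degree $n$, and $z_n$ is homotopic to an explicit scalar $c_n$. The products of the first $n$ operators $z_j/c_j$ then grow at most like $C^n$. On the other hand, if $x$ is any form, $U_p^ex$ lies within $O(p^{-en})$ of a form of degree $n$. As soon as $p^e>C$, the homotopies can be summed.

Several ingredients have a history. The homotopies are a form of the theorem of Casselman--Osborne \cite{CO}, and products of Casimir operators are used to build BGG splittings in \cite{CS}. Our definition of nearly overconvergent forms follows \cite{GPR}. Theorem \ref{thm:A} rests on the invertibility of the Gauss--Manin connection on $p$-depleted forms. This was found in \cite{AI}, and much stronger interpolation results are proved in \cite{GPR} and \cite{GHH}; we include a direct proof of the little that we need. Corollary \ref{cor:C} is an overconvergent relative of Howe's theorem \cite{Ho} that the fibre of the space of $p$-adic modular forms at $\theta=0$ is its ordinary part. Conditions of Diophantine type are familiar from $p$-adic differential equations \cite{Cl}.

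We do not treat Shimura varieties with empty ordinary locus. We include the toroidal boundary only in the Siegel case, and we prove the necessity of the Diophantine condition only for modular curves.

\medskip

The article is organized as follows.

In section \ref{sec:setup} we list the geometric axioms and check them for Shimura varieties.

In section \ref{sec:sheaves} we construct the sheaves, prove the basic estimates, and establish two Lie-algebra lemmas.

In section \ref{sec:finite} we treat the sections of finite degree.

In section \ref{sec:banach} we prove Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C}.

In section \ref{sec:elliptic} we turn to modular curves and prove Theorem \ref{thm:D}.

Section \ref{sec:dagger} contains the facts on weakly complete algebras used in the earlier sections.

\section{The set-up and the PEL case.}\label{sec:setup}

\subsection{The set-up.}

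Let $G$ be a reductive group over $\Z_p$, and let $\mu$ be a cocharacter of its adjoint group with weights $-1,0,1$ on the Lie algebra. Write $\fg=\fn^-\oplus\fm\oplus\fn^+$ for the weight decomposition. Let $P\supset M$ be the parabolic subgroup and the Levi subgroup with Lie algebras $\fp=\fm\oplus\fn^+$ and $\fm$. We fix a basis $u_1,\dots,u_d$ of $\fn^-$. We denote by $\tau$ the conjugation by $\mu(p)^{-1}$. It is trivial on $M$, and it multiplies $\fn^-$ by $p$ and $\fn^+$ by $p^{-1}$.

Let $X$ be a smooth, separated $\Z_p$-scheme of finite type, with a relative normal crossings divisor, and let $\Omega^1$ be its sheaf of logarithmic differentials. For an affine open $S\subset X$ we denote by $A^+$ the weak completion of $\cO(S)$ (see section \ref{sec:dagger}) and we put $A=A^+[1/p]$.

\begin{assumption}\label{ass}
We are given the following data, compatible with restriction in $S$.

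a) {\bf The de Rham torsor.} A right $P$-torsor $\cP\to X$, and an integrable logarithmic connection on the induced $G$-torsor whose Kodaira--Spencer map is an isomorphism. Thus the connection form restricts to a $\fg$-valued form $\varpi$ on $\cP$ which trivializes the logarithmic tangent bundle of $\cP$.

b) {\bf The Igusa tower.} A pro-\'etale $M(\Z_p)$-torsor over $X_{\F_p}$. Let $A_m^+$ be the finite \'etale $A^+$-algebra lifting its layer with group $M(\Z/p^m)$, and let $V^+$ be the $p$-adic completion of $\bigcup_mA_m^+$. There is a section $s_\infty\in\cP(V^+)$, with $s_\infty(y\gamma)=s_\infty(y)\gamma$ for $\gamma\in M(\Z_p)$, such that $s_\infty^*\varpi=\sum u_i\,\omega_i$ takes values in $\fn^-$. The derivations $\theta_i$ of $V^+$ dual to the basis $(\omega_i)$ satisfy $\theta_i^p\equiv\theta_i \pmod p$.

c) {\bf Frobenius.} An endomorphism $\varphi$ of $A^+$ lifting Frobenius, whose canonical extension to $V^+$ satisfies $\theta_i\varphi=p\varphi\theta_i$. The isomorphism
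$$
\Phi\colon\cP\to\varphi^*\cP,\qquad s_\infty g\mapsto\varphi^*(s_\infty)\,\tau(g),
$$
a priori defined over $V:=V^+[1/p]$, is defined over $A$.
\end{assumption}

\subsection{PEL Shimura varieties.}

Consider a PEL datum with order $\cO$ and without factors of type D, a good prime $p$, and a neat level prime to $p$, as in \cite[\S2]{LP}. Let $\Lambda$ be the $p$-adic completion of the lattice. We suppose that $\Lambda=\Lambda^-\oplus\Lambda^+$, where $\Lambda^\pm$ are totally isotropic $\cO$-submodules and $\Lambda^+$ satisfies the determinant condition. Then the moduli space is defined and smooth over $\Z_p$. This is the case in which the ordinary locus is not empty \cite{We}. Let $G$ be the group of $\cO$-linear isometries of $\Lambda$, let $P$ be the stabilizer of $\Lambda^-$, and let $M={\rm Aut}_\cO(\Lambda^+)$.

\begin{proposition}
Let $X$ be this moduli space or, in the Siegel case, a smooth toroidal compactification of it, with the non-ordinary locus removed from the special fibre. Then Assumption \ref{ass} holds.
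\end{proposition}

\begin{proof}
Let $\cA$ be the universal (semi-)abelian scheme.

a) Let $\cP$ be the torsor of $\cO$-linear isometries from $\Lambda\otimes\cO_X$ to $\rH_1^\dR(\cA)$, or to its canonical extension, which carry $\Lambda^-$ to the Hodge sub-bundle. The Kodaira--Spencer map is an isomorphism by \cite[Prop.~2.3.5.2]{La} and \cite[Thm.~IV.5.7]{FC}.

b) The Igusa tower classifies the $\cO$-linear isomorphisms of $\Lambda^+\otimes\mu_{p^\infty}$ with the multiplicative part of $\cA[p^\infty]$. Away from the boundary, such an isomorphism identifies $\Lambda^+\otimes V^+$ with the unit root sub-bundle of $\rH_1^\dR$. By duality it identifies $\Lambda^-\otimes V^+$ with the Hodge sub-bundle. This defines $s_\infty$.

By \cite[Thm.~4.3.1]{Ka}, the connection kills $s_\infty(\Lambda^+)$ and maps $s_\infty(\Lambda^-)$ into $s_\infty(\Lambda^+)\otimes\Omega^1$. Moreover, in the formal neighbourhood of each geometric closed point, its matrix entries are the logarithmic derivatives of the Serre--Tate coordinates. So $s_\infty^*\varpi$ has values in $\fn^-$, and in such a neighbourhood $\omega_j=d\log q_j$ for units $q_j$. Modulo $p$, the derivation $\theta_i^p-\theta_i$ kills all the $q_j$, so it is zero.

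In the Siegel case the Igusa tower and the trivialization of the Hodge bundle extend over the boundary. Hence so do the $\theta_i$, by the Kodaira--Spencer isomorphism. The formula $s_\infty(u_iv)=\nabla_{\theta_i}s_\infty(v)$ for $v\in\Lambda^-$ then extends $s_\infty$. The required identities persist by density.

c) Over the $p$-adic completion $\widehat A^+$, let $\pi\colon\cA\to\cA'$ be the quotient by the multiplicative part of $\cA[p]$. With its induced structures, $\cA'$ is classified by a lift $\varphi$ of Frobenius to $\widehat A^+$. At the boundary this follows from \cite[Thm.~IV.5.7(5)]{FC}, because passing to $\cA'$ multiplies the monodromy pairing by $p$ and so preserves every cone.

In the bases $s_\infty$ and $\varphi^*s_\infty$, the map $\pi_*$ is the element $t$ acting by $1$ on $\Lambda^-$ and by $p$ on $\Lambda^+$. Conjugation by $t$ is $\tau$, so $\Phi(s)=\pi_*\circ s\circ t^{-1}$. As $\pi_*$ is horizontal we get $\varphi^*\omega_i=p\,\omega_i$, that is, $\theta_i\varphi=p\varphi\theta_i$.

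Finally, on the generic fibre $(\varphi,\Phi)$ is a branch of an algebraic Hecke correspondence. So on each connected component its coordinates are algebraic over $A$. By Lemma \ref{lem:approx}, $\varphi$ preserves $A^+$ and $\Phi$ is defined over $A$.
\end{proof}

\section{Banach de Rham sheaves.}\label{sec:sheaves}

From now on we grant Assumption \ref{ass} and fix an affine open $S\subset X$. We also fix a finite extension $K$ of $\Q_p$ splitting $G$, and an affinoid $K$-algebra $B$. A single weight corresponds to the case $B=K$.

\subsection{Nearly overconvergent functions.}

Let $\cR$ be the completion of $\Z_p[x_1,\dots,x_d]$ along $(p,x_1^p-x_1,\dots,x_d^p-x_d)$. It is a product of local rings indexed by $a\in\F_p^d$, and we call $e_a$ the corresponding idempotents. The forms $\omega_i$ are closed, since the connection is integrable and $\fn^-$ is abelian. So the $\theta_i$ commute, and $\cR$ acts on $V^+$ by $x_i\mapsto\theta_i$. We put $V_a^+=e_aV^+$. On this summand $\theta_i\equiv a_i\pmod p$.

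The map $\varphi$ is finite and locally free of rank $p^d$ on $A^+$ \cite[\S3]{vdP}, hence also on $A_m^+$ and on $V^+$. Let $\psi=p^{-d}\varphi^{-1}\circ{\rm Tr}$ be its normalized trace.

\begin{lemma}\label{lem:psi}
We have $\varphi\psi=e_0$ on $V$. Hence $\psi$ preserves $V^+$ and each $A_m^+$, and $\psi\theta_i=p\theta_i\psi$.
\end{lemma}

\begin{proof}
As $\theta_i^n\varphi=p^n\varphi\theta_i^n$, we have $\varphi(V^+)\subset V_0^+$. Modulo $p$, $V_0^+$ is the kernel of $d$, which is the ring of $p$-th powers. So $\varphi(V^+)=V_0^+$. The Leibniz rule gives $V_a^+V_b^+\subset V_{a+b}^+$. Therefore the elements of $V_a^+$ have trace zero over $V_0^+$ when $a\ne0$. This proves the first claim, and the others follow.
\end{proof}

For $r\ge2$ let $P_r\subset P^{\rm an}$ be the affinoid group of the elements
$$
g=\exp(Y)\,l,\qquad Y\in\fn^+,\quad Y\equiv0\ ({\rm mod}\ p^{r+1}),\qquad l\in M,\quad l\equiv1\ ({\rm mod}\ p^r).
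$$
It is a polydisc, and we give $\cO(P_r)$ the Gauss norm. For $\pi\in\fp$ put $L_\pi f(g)=\frac{d}{dt}f(\exp(t\pi)g)|_{t=0}$. This operator has norm $\le1$ if $\pi$ lies in $\fp_r:=p^r\fm\oplus p^{r+1}\fn^+$.

The functions on the tube $s_\infty P_r$ form the Banach algebra $\widehat E_r=V\ho\cO(P_r)\ho B$. The restrictions $\widehat E_r\to\widehat E_{r+1}$ are injective, and the union carries the following operators.

\smallskip
i) The group $M(\Z_p)$ acts by right translation on $\cP$ and on the Igusa tower: $(\gamma f)(y,g)=f(y\gamma,\gamma^{-1}g\gamma)$.

ii) An element $Z\in\fg$ acts by the vector field on which $\varpi$ takes the value $Z$. By integrability this is a Lie algebra action, and $\gamma Z\gamma^{-1}=\Ad(\gamma)Z$. To make it explicit, let $s$ be a section of $\cP$, and let $D_j$ be the derivations of the base with $s^*\varpi(D_j)=u_j+\pi_j$ and $\pi_j$ valued in $\fp$. At the point $sg$ we have $\varpi=\Ad(g^{-1})(s^*\varpi+dg\,g^{-1})$. So, if $\Ad(g)Z=\sum a_j(g)u_j+\pi(g)$ with $\pi(g)\in\fp$, then
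\begin{equation}\label{eq:Z}
Z=\sum_ja_j(g)D_j+L_{\pi(g)-\sum_ja_j(g)\pi_j}.
\end{equation}
For $s=s_\infty$ we have $D_j=\theta_j$ and $\pi_j=0$.

iii) We put $(\varphi f)(g)=\varphi\bigl(f(\tau g)\bigr)$ and $(U_pf)(g)=\psi\bigl(f(\tau^{-1}g)\bigr)$. These operators commute with $M(\Z_p)$. From Lemma \ref{lem:psi} and \eqref{eq:Z} we get
\begin{equation}\label{eq:U}
U_p\varphi=1,\qquad\varphi U_p=e_0\otimes1,\qquad U_pZ=\tau(Z)U_p\quad(Z\in\fg).
\end{equation}

We now impose overconvergence. Modulo $p^m$ the section $s_\infty$ descends to $A_m^+$. By Lemma \ref{lem:approx} there is thus $s\in\cP(A_m^+)$ with $s=s_\infty\epsilon$ and $\epsilon\equiv1\pmod{p^m}$. We write $A_m^+[1/p]=\bigcup_{\rho>1}A_{m,\rho}$ as a union of Banach algebras, as in section \ref{sec:dagger}.

\begin{definition}
Let $m\ge r+3$, let $s$ be as above, and let $\rho>1$. The associated \emph{chart} is the Banach algebra $E=A_{m,\rho}\ho\cO(P_r)\ho B$ of functions on $sP_r$. It embeds continuously in $\widehat E_r$ by $f(g)\mapsto f(\epsilon^{-1}g)$. The algebra $\cN$ of \emph{nearly overconvergent functions} is the union of all charts.
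\end{definition}

We will use the following consequence of Lemma \ref{lem:norms} a).

\smallskip
$(\ast)$ If $\eta\in P(A_m^+)$ and $\eta\equiv1\pmod{p^{r+2}}$, then for $\rho$ close to $1$ the coordinates of $\eta$ in $P_r$ have norm $<1$ in $A_{m,\rho}$. Hence left translation by $\eta$ is an isometry of $E$.

\smallskip
By $(\ast)$, a chart is contained in any chart with larger $r$ and $m$, provided the new $\rho$ is close enough to $1$. So the union is filtered, and it is stable under $M(\Z_p)$. An element $\gamma\equiv1\pmod{p^m}$ acts on $E$ by right translation on $P_r$. Therefore the action of $M(\Z_p)$ on $\cN$ is locally analytic, and its derivative is the action of $\fm$.

Let $\cN_{\le n}$ be the subspace killed by $\Sym^{n+1}\fn^+$; it is zero for $n<0$. In a chart, $E_{\le n}:=E\cap\cN_{\le n}$ consists of the polynomials of degree $\le n$ in $Y$. The decomposition of $E$ by the degree in $Y$ is orthogonal, and it commutes with $\fm$, which acts only on the variable $l$.

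\begin{proposition}\label{prop:est}
Fix $r,m,s$. For $\rho$ close enough to $1$ the following hold.

a) $\fg$ acts on $E$ by bounded operators, and each $u_i^p-u_i$ has norm $<1$. On $\widehat E_r$ each $u_i-\theta_i$ has norm $<1$.

b) $U_p$ preserves $E$ and $E_{\le n}$, and it has norm $\le p^{-n}$ on $E/E_{\le n}$ for all $n\ge-1$. Moreover $\varphi(E)\subset\cN$.
\end{proposition}

\begin{proof}
a) Boundedness follows from \eqref{eq:Z} and Lemma \ref{lem:norms} b). We have $s^*\varpi\equiv s_\infty^*\varpi$ modulo $p^m$, so $D_j\equiv\theta_j$ and $\pi_j\equiv0$ modulo $p^m$. For $g=\exp(Y)l$ and $u'=\Ad(l)u_i$ we have
$$
\Ad(g)u_i=u'+[Y,u']+\tfrac12[Y,[Y,u']].
$$
So for $Z=u_i$ we have $a_j\equiv\delta_{ij}\pmod{p}$, and the index of $L$ in \eqref{eq:Z} takes values in $p\,\fp_r$. Applied with $s_\infty$ in place of $s$, this gives the claim on $\widehat E_r$.

On $E$ it gives $u_i=D_i+pD_i'$. Here $D_i'$ is a finite sum of tensor products of a differential operator of $A_m^+$ with an operator of norm $\le1$ on $\cO(P_r)$. As $\theta_i^p\equiv\theta_i$ modulo $p$, the operator $(D_i^p-D_i)/p$ is also a differential operator of $A_m^+$. Hence $(u_i^p-u_i)/p$ has the same shape as $D_i'$. By Lemma \ref{lem:norms} b), its norm is at most $1+o(1)$ as $\rho\to1$.

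b) Define $\eta$ by $\Phi(s)=\varphi^*(s)\eta$. By Assumption \ref{ass} c) it has coordinates in $A_m^+[1/p]$. We also have $\eta=\varphi(\epsilon)^{-1}\tau(\epsilon)\equiv1\pmod{p^{m-1}}$, so $(\ast)$ applies. In the coordinates of the chart,
$$
(U_pf)(g)=\psi\bigl(f(\tau^{-1}(\eta^{-1}g))\bigr),\qquad(\varphi f)(g)=\bigl((\varphi\otimes1)f\bigr)(\eta\,\tau(g)).
$$
As $\tau(P_{r+1})\subset P_r$, the second formula shows that $\varphi(E)\subset\cN$. The first writes $U_p$ as a composite of three maps which preserve $E_{\le n}$. The first of them is $Y\mapsto pY$, of norm $p^{-n-1}$ on $E/E_{\le n}$. The second is the translation by $\eta^{-1}$, an isometry. The third is $\psi\otimes1$, of norm $\le p$ by Lemma \ref{lem:norms} c).
\end{proof}

From now on we use only charts which satisfy Proposition \ref{prop:est}. They are cofinal.

\subsection{Weights and de Rham complexes.}

Let $Q\subset M$ be a parabolic subgroup with Lie algebra $\fq$, and let $Q_0\subset Q(\Z_p)$ be an open subgroup. A \emph{weight} is a $B[Q_0]$-module $\sigma=\sigma_0\otimes_K\kappa$, where $\sigma_0$ is an irreducible algebraic representation of $Q_K$ and $\kappa\colon Q_0\to B^\times$ is a continuous character. We put
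$$
\WW_\sigma(S)=\Hom_{Q_0}(\sigma,\cN),\qquad\fw^\sigma(S)=\Hom_{Q_0}(\sigma,\cN_{\le0}),
$$
all homomorphisms being $B$-linear. For $Q=M$ one obtains the $p$-adic twists of automorphic vector bundles. For $Q$ a Borel subgroup one obtains the locally analytic weights of \cite{AIP}.

The Kodaira--Spencer isomorphism identifies $\cN\otimes_A\Omega^j$ with $\cN\otimes\wedge^j(\fn^-)^\vee$, and the Gauss--Manin connection of $\WW_\sigma$ is $\nabla f=\sum u_if\otimes u_i^\vee$. It is convenient to twist by $\det\fn^-$. Put $\sigma'=\sigma\otimes\det\fn^-$, and let
$$
\cK^{d-i}=\cN\otimes\wedge^i\fn^-
$$
be the Koszul complex of the commuting operators $u_1,\dots,u_d$, with differential $\partial$. Then the de Rham complex of $\WW_\sigma$ over $S$ is
$$
\cC^\bullet=\Hom_{Q_0}(\sigma',\cK^\bullet).
$$
We will mostly work with the larger complex $\cD^\bullet=\Hom_\fq(\sigma',\cK^\bullet)$. The compact group $Q_0$ acts smoothly on it, and $\cC^\bullet=(\cD^\bullet)^{Q_0}$. Thus \emph{the passage from $\cD^\bullet$ to $\cC^\bullet$ is exact}.

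We let $U_p$ act on $\cK^{d-i}$ by $p^iU_p\otimes1$. By \eqref{eq:U} this is a morphism of complexes. We filter $\cK^\bullet$ by
$$
F_n\cK^{d-i}=\cN_{\le n-i}\otimes\wedge^i\fn^-,
$$
and give $\cD^\bullet$ and $\cC^\bullet$ the induced filtrations. Note that $F_0\cC^\bullet=\fw^{\sigma'}(S)[-d]$.

For a chart $E$, let $\cD_E^\bullet\subset\cD^\bullet$ be the Banach complex of the homomorphisms with values in $E\otimes\wedge\fn^-$. It is stable under truncation by the degree in $Y$. So Proposition \ref{prop:est} b) gives
\begin{equation}\label{eq:contract}
\|U_p\|\le p^{-n}\quad\text{on }\ \cD_E^\bullet/F_n\cD_E^\bullet,\qquad n\ge0.
\end{equation}

All these constructions are functorial in $S$. We define $\rH^i_\dR(X,\WW_\sigma)$ as the hypercohomology of the associated complex of Zariski sheaves, which is supported on $X_{\F_p}$.

\subsection{Lie-algebra lemmas.}

Here all Lie algebras are taken over $K$. Choose a Cartan sub-algebra and a Borel sub-algebra $\ft\subset\fb$ of $\fm$, with $\fb\subset\fq$. We use $\fb\oplus\fn^+$ as Borel sub-algebra of $\fg$. Let $W$ be the Weyl group and $\delta$ the half sum of the positive roots. We identify $Z(\fg)$ with $\Sym(\ft)^W$, so that $z$ acts on a highest weight vector of weight $\nu$ by $\chi_\nu(z)=z(\nu+\delta)$. Let $\hc\colon Z(\fg)\to Z(\fm)$ be the Harish-Chandra projection, so that $z-\hc(z)\in\fn^-U(\fg)\fn^+$.

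Let $h\in\ft\cap[\fg,\fg]$ be the element acting by $\pm1$ on $\fn^\pm$ and by $0$ on $\fm$. Let $\lambda\colon\ft\to B$ be the highest weight of $\sigma'$.

\begin{definition}\label{def:exp}
The \emph{exponents} of $\sigma$ are the elements $a_\xi=\langle\lambda+\delta,\xi-h\rangle$ of $B$, for $\xi$ in the orbit $Wh$. The exponent $a_h=0$ is called trivial. We put
$$
c_n=\prod_{\xi\in Wh}(n-a_\xi).
$$
If $B=K$, we call $\sigma$ \emph{generic} if $\langle\lambda,\alpha^\vee\rangle\notin\Z$ for every root $\alpha$ of $\fn^+$.
\end{definition}

In the Siegel case, take coordinates in which $\fn^-$ has the weights $e_i+e_j$. Then $h=-\frac12(1,\dots,1)$ and $\delta=(-1,\dots,-g)$. If $\sigma$ has highest weight $(k_i)$, then $\lambda=(k_i+g+1)$. This gives the exponents listed in the Introduction.

Consider the algebra $\cE=\bigl(U(\fg)\otimes\End(\wedge\fn^-)\bigr)^M$. It contains $\partial$ and $Z(\fg)$. It acts on $\cK^\bullet$ commuting with $M(\Z_p)$ and with $\fm$, hence it acts on $\cD^\bullet$ and $\cC^\bullet$. Its action on each $\cD^\bullet_E$ is by bounded operators.

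The algebra $\cE$ also preserves $F_n$. Indeed, $\fn^+$ lowers the filtration of $\cN$ by one step, $\fm$ preserves it, and $\fn^-$ raises it by at most one step. So an element of $U(\fg)$ of $h$-weight $j$ maps $\cN_{\le n}$ into $\cN_{\le n-j}$, and the elements of $\cE$ have total $h$-weight zero.

\begin{lemma}\label{lem:CO}
There is a linear map $z\mapsto H_z$ from $Z(\fg)$ to $\cE$ such that $z-\chi_\lambda(z)=\partial H_z+H_z\partial$ on $\cD^\bullet$.
\end{lemma}

\begin{proof}
The Koszul complex $U(\fg)\otimes\wedge\fn^-$ is a free resolution of the right module $U(\fg)/\fn^-U(\fg)$. Its algebra of endomorphisms as a right module is $U(\fg)\otimes\End(\wedge\fn^-)$. Let $\Delta$ be the diagonal map from $U(\fm)$ to this algebra. Then $z-\Delta(\hc z)$ is an endomorphism of the resolution which induces zero on $U(\fg)/\fn^-U(\fg)$. So it equals $\partial H_z+H_z\partial$ for some $H_z$, which we may choose linear in $z$. As $M$ is reductive, we may replace $H_z$ by its $M$-invariant component.

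Finally, an element of $\cD^\bullet$ extends to an $\fm$-linear map on $U(\fm)\otimes_{U(\fq)}\sigma'$. This is a module of highest weight $\lambda$, so $\Delta(\hc z)$ acts on $\cD^\bullet$ by $\chi_\lambda(z)$.
\end{proof}

The polynomial $\mathsf P(T)=\prod_{\xi\in Wh}(T-\xi)$ has coefficients in $Z(\fg)$. We put
$$
z_n=\mathsf P\bigl(\langle\lambda+\delta,h\rangle+n\bigr)\in Z(\fg)\otimes B.
$$

\begin{lemma}\label{lem:lower}
We have $\chi_\lambda(z_n)=c_n$ and $z_nF_n\cD^\bullet\subset F_{n-1}\cD^\bullet$.
\end{lemma}

\begin{proof}
The first formula is immediate. For the second, note that the element $\hc(\mathsf P)(h+\delta(h))$ of $Z(\fm)$ is zero. Indeed it acts on a highest weight vector of any weight $\nu$ by $\prod_\xi\langle\nu+\delta,h-\xi\rangle=0$. Now $Z(\fg)$ acts on $\cN_{\le0}$ through $\hc$. Hence $z_n$ kills every $f\in\cN_{\le0}$ with $hf=(\lambda(h)+n)f$.

Let $x\in F_n\cD^{d-i}$. Its matrix entries $f$ lie in $\cN_{\le n-i}$ and satisfy $hf=(\lambda(h)+i)f$. For $v\in\Sym^{n-i}\fn^+$, the element $vf$ lies in $\cN_{\le0}$ and has $h$-weight $\lambda(h)+n$. So $vz_nf=z_nvf=0$, which means that $z_nf\in\cN_{\le n-i-1}$.
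\end{proof}

\section{BGG-decomposition in finite degree.}\label{sec:finite}

In this section $B=K$. Let $\cC_{\rm alg}^\bullet=\bigcup_nF_n\cC^\bullet$, the de Rham complex of the sections of finite degree. We define $\BGG_\sigma^\bullet(S)$ to be the generalized $\chi_\lambda$-eigenspace of $Z(\fg)$ in $\cC^\bullet_{\rm alg}$. It is stable under $U_p$, which commutes with $Z(\fg)$ by \eqref{eq:U}. The next proposition is the form of the decomposition of \cite{ABI} that we need.

\begin{proposition}\label{prop:alg}
Let $n_0\ge0$ be such that $c_n\ne0$ for all $n>n_0$. Then $\BGG_\sigma^\bullet(S)\subset F_{n_0}\cC^\bullet$, and its inclusion in $F_n\cC^\bullet$ is a quasi-isomorphism for every $n\ge n_0$. If $\sigma$ is generic, then $\BGG^\bullet_\sigma=\fw^{\sigma'}[-d]$.
\end{proposition}

\begin{proof}
The action of $\Sym^{n-i}\fn^+$ gives a $Z(\fg)$-linear injection
$$
{\rm gr}_n\cC^{d-i}\hookrightarrow\Hom_\fb\bigl(\sigma'\otimes\Sym^{n-i}\fn^+\otimes\wedge^i(\fn^-)^\vee,\ \cN_{\le0}\bigr).
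$$
Filter the first argument by a complete $\fb$-stable flag. We see that ${\rm gr}_n\cC^\bullet$ has a finite filtration on whose quotients $Z(\fg)$ acts by characters $\chi_{\lambda+\nu}$, with $\nu$ a sum of $n$ roots of $\fn^+$. So $F_n\cC^\bullet$ is a finite direct sum of generalized eigenspaces of $Z(\fg)$.

On a summand with character different from $\chi_\lambda$, some $z-\chi_\lambda(z)$ is invertible. It is homotopic to zero by Lemma \ref{lem:CO}, so this summand is acyclic. For $n>n_0$, the element $z_n$ is invertible on the $\chi_\lambda$-summand of $F_n\cC^\bullet$. By Lemma \ref{lem:lower} this summand lies in $F_{n-1}\cC^\bullet$. This proves the first two claims.

Suppose $\sigma$ is generic and $\chi_{\lambda+\nu}=\chi_\lambda$. Then $w(\lambda+\delta)=\lambda+\delta+\nu$ for some $w\in W$. As $\nu$ is in the root lattice, $w$ is a product of reflections in roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\in\Z$ \cite[Thm.~3.4]{Hu}. These are roots of $\fm$, so $w$ fixes $h$ and $n=\nu(h)=0$. Since $Z(\fg)$ acts on $F_0\cC^\bullet$ by $\chi_\lambda$, the last claim follows.
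\end{proof}

\section{The Banach case.}\label{sec:banach}

\subsection{$U_p$ is a quasi-isomorphism.}

\begin{lemma}\label{lem:poincare}
We have $\rH^j\bigl(\fq,\Hom(\sigma',\cK^i)\bigr)=0$ for all $i$ and all $j>0$.
\end{lemma}

\begin{proof}
A cocycle has values in some chart $E$. We may suppose that $m\ge r+4$, and that $r$ is so large that $\sigma'$ is analytic on $Q_r=Q^{\rm an}\cap P_r$. As a right $Q_r$-space, $P_r$ is the product of a polydisc and of $Q_r$. Untwisting the finite rank coefficients by the action of $Q_r$, we identify the Chevalley--Eilenberg complex of $\Hom(\sigma',E\otimes\wedge^{d-i}\fn^-)$ with the de Rham complex of the polydisc $Q_r$, with constant coefficients in a Banach space. A closed form of positive degree on $Q_r$ becomes exact on $Q_{r+1}$, by termwise integration. So the cocycle is a coboundary in a chart of radius index $r+1$.
\end{proof}

\begin{theorem}\label{thm:Uqis}
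For every weight $\sigma$, the map $U_p\colon\cC^\bullet\to\cC^\bullet$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:est} a), the rule $x_i\mapsto u_i$ defines continuous actions of $\cR$ on each chart $E$ and on $\widehat E_r$. They are compatible, so $\cR$ acts on $\cN$.

By \eqref{eq:Z} for $s_\infty$, the operator $u_i$ preserves the summand $V_a^+[1/p]\ho\cO(P_r)\ho B$ of $\widehat E_r$. There it is congruent to $a_i$. So this summand is also the image of $e_a$ for the new action. By \eqref{eq:U} we conclude that $e_0=\varphi U_p$ on $\cN$. Hence $U_p$ is surjective on $\cN$, with kernel $\bigoplus_{a\ne0}e_a\cN$.

If $a_i\ne0$, then $x_i$ is a unit of $e_a\cR$. So $u_i$ is bijective on $e_a\cN$, and the Koszul complex of $e_a\cN$ is acyclic. Therefore $U_p$ is a quasi-isomorphism of $\cK^\bullet$.

It is $\fq$-linear, so it is also a quasi-isomorphism of the total Chevalley--Eilenberg complex of $\Hom(\sigma',\cK^\bullet)$. By Lemma \ref{lem:poincare}, the inclusion of $\cD^\bullet$ in this total complex is a quasi-isomorphism. We conclude by taking $Q_0$-invariants.
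\end{proof}

\subsection{Summing the homotopies.}

\begin{theorem}\label{thm:main}
Suppose that $c_n\in B^\times$ for all $n>n_0$, and that for some constant $C_0$
\begin{equation}\label{eq:dio}
\bigl\|(c_{n_0+1}\cdots c_n)^{-1}\bigr\|\le C_0^n\qquad(n>n_0).
\end{equation}
Then every cohomology class of $\cC^\bullet/F_{n_0}\cC^\bullet$ is killed by a power of $U_p$.
\end{theorem}

\begin{proof}
It is enough to prove this for $\cD^\bullet$. Every class then comes from a cocycle $x$ of the Banach complex $\overline\cD=\cD_E^\bullet/F_{n_0}\cD_E^\bullet$, for some chart $E$.

Put $\Pi_{n_0}=1$ and, for $n>n_0$,
$$
\Pi_n=\prod_{j=n_0+1}^n\frac{z_j}{c_j},\qquad T_n=-\frac{H_{z_n}}{c_n}\,\Pi_{n-1}.
$$
These operators preserve $\cD_E^\bullet$ and its filtration, and $\Pi_n$ commutes with $\partial$. By Lemmas \ref{lem:CO} and \ref{lem:lower} we have $\Pi_{n-1}-\Pi_n=\partial T_n+T_n\partial$. Hence
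\begin{equation}\label{eq:tele}
1-\Pi_N=\sum_{n=n_0+1}^N(\partial T_n+T_n\partial).
\end{equation}

Both $z_n$ and $H_{z_n}$ are polynomials in $n$ with coefficients in $\cE\otimes B$. So their norms on $\cD^\bullet_E$ are bounded independently of $n$. By \eqref{eq:dio} there is thus a constant $C$, depending on $E$, with $\|\Pi_n\|\le C^n$ and $\|T_n\|\le C^n$.

By Lemma \ref{lem:lower}, $\Pi_n$ maps $F_n$ into $F_{n_0}$. So as maps to $\overline\cD$, the operator $\Pi_n$ factors through $\cD_E^\bullet/F_n$, and $T_n$ factors through $\cD_E^\bullet/F_{n-1}$. By \eqref{eq:contract} we get in $\overline\cD$, for every $e\ge0$,
\begin{equation}\label{eq:small}
\|\Pi_nU_p^ex\|\le C^np^{-en}\|x\|,\qquad\|T_nU_p^ex\|\le C^np^{-e(n-1)}\|x\|.
\end{equation}
Choose $e$ with $p^e>C$. Then $\Pi_NU_p^ex$ tends to $0$, and $y=\sum_{n>n_0}T_nU_p^ex$ converges in $\overline\cD$. Applying \eqref{eq:tele} to the cocycle $U_p^ex$ and letting $N\to\infty$, we obtain $U_p^ex=\partial y$.
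\end{proof}

\begin{lemma}\label{lem:dio}
a) If $B=K$ and the exponents are Diophantine, then \eqref{eq:dio} holds for every $n_0\ge0$ such that $c_n\ne0$ for $n>n_0$.

b) If no non-trivial exponent takes a value in $\Z_p$ on the maximal spectrum of $B$, then the hypotheses of Theorem \ref{thm:main} hold with $n_0=0$.
\end{lemma}

\begin{proof}
a) Let $a$ be an exponent, and let $j_0$ be an integer of $(n_0,n]$ closest to $a$. Then $|j_0-a|\ge C^{-n}$. For every other $j$ in this interval the ultrametric inequality gives $|j-a|\ge|j-j_0|$. So
$$
\prod_{n_0<j\le n}|j-a|\ \ge\ C^{-n}\,\bigl|(j_0-n_0-1)!\,(n-j_0)!\bigr|\ \ge\ (pC)^{-n}.
$$

b) For $\xi\ne h$, the map $n\mapsto(n-a_\xi)^{-1}$ from $\Z_p$ to $B$ is continuous, hence bounded. The trivial exponent contributes $1/n!$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B} and of Corollary \ref{cor:C}]
Theorem \ref{thm:A} follows from Theorem \ref{thm:Uqis} by sheafification.

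Under the hypothesis of Theorem \ref{thm:B}, consider the maps
$$
\BGG_\sigma^\bullet(S)[U_p^{-1}]\longrightarrow F_{n_0}\cC^\bullet[U_p^{-1}]\longrightarrow\cC^\bullet[U_p^{-1}]\longleftarrow\cC^\bullet.
$$
The first is a quasi-isomorphism by Proposition \ref{prop:alg}. The second is one by Theorem \ref{thm:main} and Lemma \ref{lem:dio}, and the third by Theorem \ref{thm:Uqis}. They are functorial in $S$, and hypercohomology on the noetherian space $X$ commutes with filtered colimits. This proves Theorem \ref{thm:B}.

In both cases of Corollary \ref{cor:C} we obtain
$$
\rH^i_\dR(X,\WW_\sigma)=\rH^{i-d}(X,\fw^{\sigma'})[U_p^{-1}];
$$
for families we use Lemma \ref{lem:dio} b) and $F_0\cC^\bullet=\fw^{\sigma'}(S)[-d]$. As $U_p\varphi=1$, the operator $U_p$ is surjective on $\rH^0(X,\fw^{\sigma'})$. So inverting it amounts to dividing by $\bigcup_e\Ker U_p^e$.
\end{proof}

The proof shows that the three statements also hold for the complexes of sections over any affine open $S$.

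\begin{remark}
In \cite{AI} and \cite{ABI} the sections are required to converge on a fixed disc in the variable $Y$. By Proposition \ref{prop:est} b), $U_p$ multiplies the radius of convergence in $Y$ by $p$. So prescribing this radius makes no difference once $U_p$ is inverted.
\end{remark}

\begin{remark}
In finite slope no Diophantine condition is needed, and $B$ may be arbitrary. Let $R\in B[T]$ with $R(0)=1$. The bound \eqref{eq:contract} is uniform in the chart, so $R(U_p)$ is bijective on $\cC^\bullet/F_n\cC^\bullet$ for all large $n$. In particular the forms killed by $R(U_p)$ have bounded degree. Moreover $z_1\cdots z_n$ vanishes on $F_n\cC^\bullet/F_0\cC^\bullet$ and is homotopic to $c_1\cdots c_n$. So $c_1\cdots c_n$ kills the cohomology of this quotient, and it bounds the denominator of the overconvergent projection of such forms.
\end{remark}

\section{Application to the elliptic case.}\label{sec:elliptic}

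Let $G={\rm SL}_2$ and $Q=M=\mathbb G_m$. Let $S$ be an affine open in the modular curve $X_1(N_0)$ over $\Z_p$, with $N_0\ge5$ prime to $p$, whose special fibre is the ordinary locus, cusps included. We use the model in which the cusp $\infty$ is rational. Let $\kappa\colon\Z_p^\times\to K^\times$ be a continuous character with derivative $k\notin\Z_{\ge0}$. The de Rham complex is
$$
\nabla\colon\WW_\kappa(S)\longrightarrow\WW_{\kappa+2}(S).
$$
The exponents are $0$ and $k+1$. Thus $c_n=n(n-k-1)$, and we may take $n_0=0$. If $k+1$ is Diophantine, then section \ref{sec:banach} shows that $\fw^{\kappa+2}(S)$ surjects onto the cokernel of $\nabla$, with kernel $\bigcup_e\Ker U_p^e$.

\subsection{Expansions.}

We restrict $f\in\cN$ to the points $s_\infty\exp(Y)$ and evaluate on the Tate curve with its canonical Igusa structure. We get a ring homomorphism
$$
f\mapsto\sum_{n\ge0}f_nY^n,\qquad f_n=\sum_{T\ge0}f_n(T)q^T.
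$$
For $f$ in a fixed chart we have $|f_n(T)|\le C\|f\|R^n$, with $C$ and $R$ depending only on the chart. We normalize $u_1$ and $Y$ so that $\theta_1=q\,d/dq$ and \eqref{eq:Z} reads $\nabla=\theta_1+kY-Y^2\partial/\partial Y$ in weight $\kappa$. In other words
\begin{equation}\label{eq:nabla}
(\nabla y)_n(T)=T\,y_n(T)+(k-n+1)\,y_{n-1}(T).
\end{equation}

For any character $\kappa'$ and any $j\ge0$, there is a section of $\WW_{\kappa'}$ of degree $j$ whose coefficient of $Y^j$ is $1+O(q)$. Indeed, take the function $Y^j\kappa'(l)$ in a chart with $r$ large. Multiply it by an element of $A_m^+$ equal to $1$ at our cusp and to $0$ at its other conjugates under $(\Z/p^m)^\times$. Then project on the $\kappa'$-eigenspace by averaging over this finite group, and rescale.

We fix such sections $v\in\fw^{\kappa+2}(S)$ of degree $0$ and $w\in\WW_0(S)$ of degree $1$. We also fix $t\in A$ with $t=q+O(q^2)$. The form $(1-\varphi U_p)(tv)=q+O(q^2)$ is non-zero and killed by $U_p$. So $\Ker U_p\neq0$ on $\fw^{\kappa+2}(S)$.

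\subsection{The proof of Theorem \ref{thm:D}.}

It remains to treat the case where $k+1$ is not Diophantine. Then $k\in\Z_p$.

\medskip
{\bf The kernel.} A form killed by a power of $U_p$ is exact, by Theorem \ref{thm:Uqis}. Conversely, let $f=\nabla y$ with $f\in\fw^{\kappa+2}(S)$, and choose a chart containing $y$.

There are infinitely many $n$ such that $|k-n|<|k-j|$ for all $0\le j<n$. For such $n$ we have $|k-j|=|n-j|$, so $|c_1\cdots c_n|=|n!|^2\ge p^{-2n}$. Hence the first estimate of \eqref{eq:small} holds along this subsequence. As $F_0\cD^0=0$, it shows that $\Pi_nU_p^ey$ tends to $0$ along the subsequence, for $e$ large. But $\Pi_n$ commutes with $\nabla$ and is the identity on $\fw^{\kappa+2}(S)$. Therefore $U_p^ef=\nabla\Pi_nU_p^ey$ for all $n$, and so $U_p^ef=0$. This proves a).

\medskip
{\bf The cokernel.} Choose a chart containing $t$, $v$ and $w$. There is an integer $b\ge1$ such that, for $1\le T\le N$, the norm of $t^Tvw^{N+1}$ and all the coefficients of its expansion are at most $p^{bN}$. As $k+1$ is not Diophantine, we can choose integers $N_i$, $i\ge1$, with
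$$
N_i\ge T_i:=p^i,\qquad N_{i+1}>(b+1)N_i,\qquad J_i:=v_p(k-N_i)\ge iN_i.
$$
The series
$$
x=\sum_{i\ge1}p^{(b+1)N_i}\,t^{T_i}\,v\,w^{N_i+1}
$$
converges in the chart, to a section of $\WW_{\kappa+2}$. We claim that $x$ is not cohomologous to an overconvergent form. Consider the linear forms
$$
\ell_i(f)=\sum_{j=0}^{J_i}\beta_{ij}\,f_{N_i+1+j}(T_i),\qquad\beta_{ij}=\frac{(-T_i)^j}{(k-N_i-1)\cdots(k-N_i-j)}.
$$
For $j\le J_i$ the denominator has absolute value $|j!|$. So $|\beta_{ij}|\le(p|T_i|)^j\le1$.

We first evaluate $\ell_i(x)$. The terms of $x$ of index $<i$ have degree $\le N_i$ and contribute $0$. The term of index $i$ contributes $p^{(b+1)N_i}$. The later terms contribute at most $p^{-N_{i+1}}$ in absolute value. Hence
\begin{equation}\label{eq:lower}
|\ell_i(x)|=p^{-(b+1)N_i}.
\end{equation}

Now suppose that $x=f+\nabla y$ with $f$ of degree $0$, and let $|y_n(T)|\le CR^n$. We have $\ell_i(f)=0$. By \eqref{eq:nabla} the sum $\ell_i(\nabla y)$ telescopes, and we get
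$$
\ell_i(x)=(k-N_i)\,y_{N_i}(T_i)+T_i\,\beta_{iJ_i}\,y_{N_i+1+J_i}(T_i).
$$
For $i$ so large that $p^2R|T_i|\le1$, both terms are at most $CR^{N_i}p^{-J_i}\le C(Rp^{-i})^{N_i}$. This contradicts \eqref{eq:lower} as $i\to\infty$, and proves b). \qed

\section{Weakly complete algebras.}\label{sec:dagger}

For $\rho>1$ let $\mathcal T_\rho$ be the Banach algebra of power series over $\Q_p$ in $x_1,\dots,x_N$ converging on the closed polydisc of radius $\rho$. Let $\mathcal W=\Z_p[[x]]\cap\bigcup_{\rho>1}\mathcal T_\rho$. In this section $A^+$ is any quotient of $\mathcal W$ which is flat over $\Z_p$ and has smooth reduction. Examples are the weak completion of a smooth $\Z_p$-algebra and its finite \'etale extensions; see \cite[\S2]{vdP}.

Put $A=A^+[1/p]$, and let $\widehat A^+$ be the $p$-adic completion of $A^+$. We fix the presentation, and let $A_\rho\subset A$ be the image of $\mathcal T_\rho$ with the quotient norm. It is a Banach algebra, and $A=\bigcup_\rho A_\rho$.

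\begin{lemma}\label{lem:approx}
An $A^+/p^m$-point of a smooth affine $A^+$-scheme lifts to an $A^+$-point. If $A^+/p$ is a domain, every element of $\widehat A^+[1/p]$ algebraic over $A$ lies in $A$.
\end{lemma}

\begin{proof}
We use the approximation theorem of \cite{Bo}, see also \cite[\S2.4]{vdP}: a solution in $\widehat A^+$ of a system of polynomial equations over $A^+$ is congruent, modulo any given power of $p$, to a solution in $A^+$. The first claim follows from this and from smoothness. For the second, we may scale the element into $\widehat A^+$. This ring is a domain, so a non-zero polynomial has only finitely many roots in it. Hence a good enough approximation of a root by another root is that root itself.
\end{proof}

Part c) of the next lemma is the usual estimate for Dwork operators \cite{Mo}.

\begin{lemma}\label{lem:norms}
The following hold as $\rho\to1$.

a) Each $a\in A^+$ lies in $A_\rho$, with norm at most $1+o(1)$. Hence a homomorphism $A'^+\to A^+$ of such algebras maps any given $A'_{\rho'}$ continuously into $A_\rho$.

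b) A $\Z_p$-linear differential operator $D\colon A^+\to A^+$ of finite order preserves $A_\rho$, and has norm at most $1+o(1)$ on it.

c) Let $\varphi$ be a lift of Frobenius to $A^+$. An additive map $\psi\colon A^+\to A^+$ with $\psi(\varphi(a)b)=a\psi(b)$ preserves $A_\rho$, and has norm at most $1+o(1)$ on it.
\end{lemma}

\begin{proof}
a) The norm in $\mathcal T_\rho$ of a lift of $a$ to $\mathcal W$ tends to its Gauss norm, which is at most $1$. For the second claim, apply this to the images of the generators of $A'^+$.

b) The composite $\mathcal W\to A^+\xrightarrow{D}A^+$ is a finite sum $\sum a_\alpha\,\partial^\alpha/\alpha!$ with $a_\alpha\in A^+$. Indeed this is true on polynomials, and it extends by $p$-adic continuity. The operators $\partial^\alpha/\alpha!$ have norm $\le1$ on $\mathcal T_\rho$, so we conclude by a).

c) Lift $\varphi$ to an endomorphism $F$ of $\mathcal W$ with $F(x_i)=x_i^p+ph_i$. For $\rho$ close to $1$ we have $\|ph_i\|_\rho<1$. The elements $x^\alpha F(x)^\beta$, with $0\le\alpha_i<p$ and $\beta$ arbitrary, are then a uniformly small perturbation of the monomials. So they form an orthogonal basis of $\mathcal T_\rho$. Thus every $f\in\mathcal T_\rho$ can be written $\sum_\alpha x^\alpha F(f_\alpha)$, with $\|f_\alpha\|_\rho\le\|f_\alpha\|_{\rho^p}\le\|f\|_\rho$. In $A$ we get $\psi(f)=\sum_\alpha\psi(x^\alpha)f_\alpha$, and we conclude by a).
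\end{proof}

\end{document}
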